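# The Complexity of Fairness without Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate competitive equilibrium from equal incomes (A-CEEI) assigns courses to students so that the outcome is Pareto efficient, envy-free up to one course (EF1), and close to the capacities. Computing it is PPAD-complete, but this leaves open whether a different mechanism can give the same guarantees quickly. We show that none can, unless PPAD is solvable in polynomial time. Finding *any* EF1 and Pareto efficient allocation is PPAD-complete, even if students take at most three courses and capacities may be adjusted by a small constant fraction. The same holds for envy up to $c$ courses whenever schedules may have more than $2c$ courses. We further show that the problem is PPAD-complete for additive preferences with schedules of constant size.

## 1 Introduction

A registrar has a limited number of seats in each course, and a ranking of schedules from each student. She would like an assignment with four properties:

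- **Fairness.** No student prefers another's schedule to her own, once one course is removed from it.
- **Efficiency.** The seats cannot be reassigned so as to help someone and hurt no one.
- **Feasibility.** Capacities are respected, up to a small error.
- **Tractability.** The assignment is found in polynomial time.

Serial dictatorship has the last three properties. Budish [2] obtained the first three, for arbitrary preferences, by giving students nearly equal budgets and finding prices that nearly clear the market. His mechanism, A-CEEI, is used in practice [3]. Othman, Papadimitriou and Rubinstein [13] proved that computing an A-CEEI is PPAD-complete, and Rubinstein [14] extended this to a small constant inequality in budgets.

These lower bounds concern one mechanism. The registrar did not ask for prices or for equal budgets, and fair and efficient allocations need not come from a market with nearly equal incomes. In related settings the fixed point can indeed be avoided. For additive values over unrestricted bundles, Barman, Krishnamurthy and Vaish [1] find an EF1 and efficient allocation in pseudopolynomial time. Nguyen, Peivandi and Vohra [11] compute efficient, nearly feasible lotteries over schedules, but their fairness holds only ex ante. The mechanism of Nguyen, Teytelboym and Vardi [12] restores EF1 ex post, and again relies on an equilibrium.

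The closest negative result is due to Tröbst and Vazirani [15]. They show that finding an envy-free and efficient *lottery* in a matching market with cardinal utilities is PPAD-hard; membership was shown in [4]. Their reduction uses divisibility and long chains of agents who do not envy one another. Such chains are of no use with short schedules, where EF1 may forgive a third of a bundle at each step. With exact capacities, EF1 and efficient allocations can fail to exist, and deciding whether they do is NP-hard [5, 10]. That does not address the setting of [2], where they always exist.

So is the difficulty in the equilibrium, or in what the registrar asked for? We show that it is in what she asked for.

**Theorem 2, informal statement.** *Finding a nearly feasible, Pareto efficient, EF1 allocation is PPAD-complete, even with three courses per student. With $k$ courses per student, it remains so if envy is forgiven up to any $c<k/2$ courses.*

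The discussion in [13] raises the possibility of escaping hardness by restricting the preference language, and doubts that this would help. We confirm the doubt for the most common restriction.

**Theorem 3, informal statement.** *The problem is PPAD-complete for additive preferences with schedules of constant size. It is hard even if efficiency only requires that no four students can profitably trade.*

## 2 The Course Allocation Problem

An *economy* has $M$ courses with integer capacities $q_j$, and a set of students. Each student has an explicit, strictly ranked list of permissible *schedules*, ending with the empty one. A schedule is a set of at most $k$ courses. An *allocation* gives each student $i$ a permissible schedule $x_i$. It is *feasible for* $q'$ if each course $j$ is given to at most $q'_j$ students.

**Definition 1.** An allocation is *EF$c$* if, for all students $i,i'$, one can remove at most $c$ courses from $x_{i'}$ so that what remains contains no schedule that $i$ prefers to $x_i$.

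**Definition 2.** An allocation is *efficient for* $q'$ if it is feasible for $q'$, and no allocation feasible for $q'$ makes some student better off and none worse off.

Given prices $p\ge0$, let $z_j$ be the enrollment of course $j$ minus $q_j$ if $p_j>0$, and the positive part of this difference if $p_j=0$. We write $t^+=\max(t,0)$.

**Theorem 1** (Budish [2]; Othman, Papadimitriou and Rubinstein [13, Appendix A]). *For every economy and every $\beta>0$ there are prices, budgets in $[1,1+\beta]$, and an allocation in which each student has her favorite affordable schedule and $\|z\|_2\le\sqrt{kM/2}$. Finding them is in PPAD.*

### Total problems and PPAD

We study a search problem that asks only for the guarantees.

**Definition 3.** The input to $\mathrm{Fair}(k,c,\varepsilon)$ is an economy with schedules of size at most $k$ and all capacities at least $\sqrt{kM}/\varepsilon$. The output consists of integer capacities $q'$ with $|q'_j-q_j|\le\varepsilon q_j$, and an EF$c$ allocation that is efficient for $q'$.

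The algorithm may choose $q'$, which only makes its task easier. We say that a search problem is in PPAD if it reduces in polynomial time to End-of-Line; we do not require that efficiency be checkable in polynomial time.

## 3 Fair and Efficient Allocation is PPAD-Complete

**Theorem 2.** *For all integers $c\ge1$ and $k>2c$ there is an $\varepsilon>0$ such that $\mathrm{Fair}(k,c,\varepsilon)$ is PPAD-complete.*

### Membership in PPAD

This is Budish's argument. Apply Theorem 1 with $\beta=1/k$, and put $q'=q+z$. A schedule without its most expensive course costs at most $(1+1/k)(1-1/k)<1$. Everyone can afford it, so the allocation is EF1, and hence EF$c$. In a Pareto improvement, every student who changes her schedule would spend more. This is impossible, since all seats of positive price are already taken.

### The problem Pure-Circuit

An instance of Pure-Circuit is a set of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. We must give every node a value in $\{0,1,\bot\}$ so that all gates are satisfied:

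- **NOR** has two inputs and one output. If both inputs are 0, the output is 1. If some input is 1, the output is 0.
- **PURIFY** has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Deligkas, Fearnley, Hollender and Melissourgos [7] proved that this problem is PPAD-complete, even if each node is an input of exactly one gate. (It is stated in this form, with NAND, in [9]; exchanging 0 and 1 gives NOR.)

### Overview of the reduction

We may assume $k=2c+1$. Efficiency provides supporting prices, but says nothing about how much each student spends. We recover control of spending in three steps.

First, we add a large population of identical students, the *bankers*. Fairness keeps the spending of those who get seats within a factor of two. Their list contains many copies of the whole construction, so in some copy they all spend nearly the same amount.

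Second, in that copy the bankers perform arithmetic on prices, much like the gadgets of [13]. As in that paper, each gadget needs smaller courses than the one before it, so these gadgets cannot form cycles.

Third, we build an amplifier in which small courses control large ones. It needs students whose spending is known to within a factor less than two. We provide a ladder of increasingly expensive schedules and look at the highest one that is taken. That schedule guarantees everyone a $(k-c)/k$ share of its price, and the next one caps their spending. This is where $k>2c$ is used.

### Subjects, plans and prices

We describe the economy in terms of *subjects*. Each subject has a *supply*, which is split into courses, called its *sections*, of capacity $s$ each. A *plan* is a multiset of at most $k$ subjects, written additively. A schedule *realizes* a plan if it has the specified number of sections of each subject. A *type* is a ranked list of plans. A student of that type accepts the schedules realizing these plans and ranks them by plan, with ties broken arbitrarily.

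A *class* is a type together with a plan on its list. Let $\Pi$ be the number of classes, let $n$ be a multiple of $s$ fixed later, and put $\nu=k\Pi n$. Every supply will be a multiple of $\nu$, and at least $3\nu$. We will have $\varepsilon\le1/100$.

Fix a solution of $\mathrm{Fair}(k,c,\varepsilon)$. A class is *popular* if it has at least $n$ students. A subject is *free* if it has at least $\nu$ empty seats under $q'$. The unpopular classes together contain fewer than $\nu$ students and hold fewer than $\nu$ seats. We use fairness only in the following form.

> **(E)** Suppose someone holds a plan of size $k$, and a type lists all its subplans of size $c+1$. Then every student of that type holds a plan ranked at least as high as the lowest of these subplans.

Let $\eta$ be the reciprocal of a large integer depending only on $c$, and let $J=k/\eta$. The bankers have the list

$$kB\succ S_0\succ[\text{band }1]\succ S_1\succ\cdots\succ[\text{band }J]\succ S_J\succ(c+1)B\succ\emptyset .$$

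The subjects $B,S_0,\dots,S_J$ have supply $3\nu$ each. Every other type also ranks $kB$ first, and these subjects occur in no further plans. The bands are lists of plans described below. They are copies of one construction, on disjoint subjects.

The number of bankers is three times the total supply, so many of them hold nothing. By (E), nobody holds $kB$. By efficiency, $B$ and the $S_j$ are not free. Hence the bankers' classes $(c+1)B$ and $S_0,\dots,S_J$ are popular.

**Lemma 1** (Prices). *For a suitable polynomially bounded ratio $n/s$, we can compute in polynomial time prices $p\ge0$ on subjects such that $p(B)=1$, free subjects have price 0, and*

$$p(y')\ge p(y)-\eta\quad\text{whenever a popular class has plan $y$ and prefers $y'$.}\tag{1}$$

The proof is in Appendix A.

**Lemma 2** (A narrow band). *After rescaling the prices, (1) still holds, and there is a band in which every plan costs at least $1-\eta$, and every plan popular among bankers costs at most $1+2\eta$.*

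*Proof.* By (1), $p(S_0)\le k+\eta$, and $p(S_j)\ge c+1-\eta\ge1$ for all $j$. So $p(S_0)-p(S_J)\le k$, and some $j$ has $p(S_{j-1})-p(S_j)\le\eta$. By (1), each plan of band $j$ costs at least $p(S_j)-\eta$, and each popular one costs at most $p(S_{j-1})+\eta$. Divide all prices by $p(S_j)\ge1$. ∎

From now on we analyze this band only. Constants in $O(\cdot)$ depend only on $c$.

### Gate gadgets

A *derived* subject $X$ comes with a *defining plan* $mX+y$, where $m\ge1$ and $y$ is a plan of size at most two on other subjects. The defining plan is placed in the bankers' band.

**Lemma 3.** *If $X$ is free or its defining plan is popular, then $m\,p(X)$ is within $2\eta$ of $(1-p(y))^+$.*

*Proof.* We always have $m\,p(X)\ge0$ and $m\,p(X)\ge1-p(y)-\eta$. If $X$ is free, then $p(X)=0$. If the plan is popular, then $m\,p(X)\le1-p(y)+2\eta$. ∎

We call $(1-p(y))^+/m$, evaluated recursively without errors, the *intended price* of $X$.

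**Constants.** Let $\gamma$ be the largest power of two that is at most $1/(20k^2)$. The defining plan $2X$ gives intended price $1/2$. From a subject $Y$ of intended price $t$, the plans $X+Y$ and $2X+Y$ give $1-t$ and $(1-t)/2$. With these steps we derive one subject for every multiple of $\gamma$ in $(0,1)$. We also derive two subjects with defining plans $kX$ and $(c+1)X$. All these subjects are called *constants*.

The *ladder* $A_0,\dots,A_L$ starts with the constant defined by $kA_0$ and ends with the constant defined by $(c+1)A_L$. In between come the multiples of $\gamma$ lying strictly between $1/k$ and $1/(c+1)$. Their intended prices are

$$1/k=a_0<a_1<\dots<a_L=1/(c+1),\qquad a_{\ell+1}-a_\ell\le\gamma .$$

For each *level* $\ell\in\{0,\dots,L-1\}$, fix multiples $\tau_\ell$ and $\theta_\ell$ of $\gamma$ with

$$(c+1)a_\ell-2\gamma<\tau_\ell\le(c+1)a_\ell-\gamma,\qquad a_\ell+6\gamma\le\theta_\ell<a_\ell+7\gamma .$$

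**Wires.** Each level has its own copy of the circuit. In it, every node $v$ has an input subject $I_v$, an output subject $O_v$ and a spare subject $R_v$. We read the node through

$$b_v=\min\{1,\ (p(O_v)-\theta_\ell)^+/(8\gamma)\}.$$

A derived subject with $m=1$ computes $\langle t\rangle=(1-t)^+$ or $\langle t,t'\rangle=(1-t-t')^+$ from earlier prices. Note that

$$\langle\langle t\rangle,\theta_\ell\rangle=(\min(t,1)-\theta_\ell)^+\quad\text{and}\quad\langle\langle t,t\rangle\rangle=\min(1,2t).$$

So a bounded number of derived subjects, which we call *wires*, compute $b_v$ from $p(O_v)$.

Each gate has wires that compute $b_u$ for each of its inputs $u$. It then has a wire $\iota_v$ for each of its outputs $v$:

- For NOR with inputs $u,u'$ and output $v$, let $\iota_v=\langle b_u,b_{u'}\rangle$.
- For PURIFY with input $u$ and outputs $v,w$, let $\iota_v=\langle\langle b_u,b_u\rangle\rangle=\min(1,2b_u)$ and $\iota_w=\langle\langle b_u\rangle,\langle b_u\rangle\rangle=(2b_u-1)^+$.

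Finally, $I_v$ is derived as $\langle\iota_v,1-\tau_\ell\rangle=(\tau_\ell-\iota_v)^+$. The subjects $O_v$ and $R_v$ are not derived.

### The amplifier

For a node $v$ at level $\ell$, define its *main plan* and its *bait* by

$$y_v=I_v+c\,O_v,\qquad g_v=I_v+c\,O_v+c\,R_v .$$

The bait has size $k$. Its subplans of size $c+1$ other than $y_v$ are called *substitutes*. Each substitute contains $R_v$.

Node $v$ has $D$ students, its *drivers*, with the list

$$kB\succ[\text{all baits of level }\ell+1]\succ kA_{\ell+1}\succ y_v\succ[\text{substitutes}]\succ I_v\succ(c+1)A_\ell\succ\emptyset .$$

There are no baits of level $L$. The baits of level 0 are placed at the top of the bankers' band. All orders not specified are arbitrary.

**Sizes.** Let $r$ bound the number of wires in a gate; it depends only on $c$. Put $D=100^{r+1}k\nu$ and $\varepsilon=\nu/(2D)$, which is a constant. The supplies are as follows.

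- $I_v$, $O_v$ and $R_v$ have supplies $D+10\nu$, $D/2$ and $3\nu$. Their capacities under $q'$ are within $\nu$ of these numbers.
- Number the wires of a gate so that each is used only by wires with smaller numbers, or by one subject $I_v$. Wire $i\ge1$ has supply $100^i\nu$.
- Treat the constants in reverse order of derivation. A constant has supply $10(4U+kN_{\rm dr})$. Here $U$ is the total supply of the other subjects whose defining plans use it, and $N_{\rm dr}$ is the total number of drivers.

The numbers of bands, levels and constants are bounded. So $\Pi$ and $M$ are polynomial in the size of the circuit, and they do not depend on $s$ once $n/s$ is fixed. We choose $s$ last, polynomially large and large enough for the capacity condition in Definition 3. Each student lists $O(M^k)$ schedules, so the reduction takes polynomial time.

At most a tenth of a constant's supply is taken outside its defining plan. Hence Lemma 3 applies to all constants, and each has its intended price up to $O(\eta)$.

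**Lemma 4** (A good level). *There is a level $\ell$ with the following properties.*

*(a) Some popular class has plan $kA_\ell$ and prefers every bait of level $\ell$.*

*(b) Nobody holds a bait of level $\ell$.*

*(c) For each node $v$ at level $\ell$, every popular class of its drivers has plan $y_v$, a substitute, $I_v$, or $(c+1)A_\ell$.*

*Proof.* The subject $A_0$ has positive price, so it is not free, and $kA_0$ is popular. Nobody holds $kA_L$, by (E), because the bankers list $(c+1)A_L$ and some of them hold nothing.

Let $\ell<L$ be the largest index for which $kA_\ell$ is the plan of a popular class. This class consists of bankers if $\ell=0$, and of drivers of level $\ell-1$ otherwise. This gives (a).

We show by downward induction on $\ell'\ge\ell$ that no bait of level $\ell'$ is held. Suppose that $g_v$ is held, with $v$ at level $\ell'$. By (E), each driver of $v$ holds a substitute or a higher plan. None holds $kB$. None holds a bait of level $\ell'+1$, by induction. Fewer than $\nu$ hold $kA_{\ell'+1}$, by the choice of $\ell$. At most $D/2+\nu$ hold $y_v$, and at most $4\nu$ hold substitutes. These numbers add up to less than $D$, a contradiction. This proves (b).

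Finally, $kA_\ell$ is held, so by (E) each driver of level $\ell$ holds $(c+1)A_\ell$ or a higher plan. The three kinds of plan above $y_v$ have just been shown to be unpopular. This proves (c). ∎

Fix this level. The next lemma shows that the drivers consume an almost fixed amount of $I_v$. This is why a small wire can set its price.

**Lemma 5.** *Every wire and every subject $I_v$ of level $\ell$ has its intended price up to $O(\eta)$, as a function of the prices $p(O_u)$.*

*Proof.* By Lemma 4(b), seats of $I_v$ are held only by the $D$ drivers of $v$ and through its defining plan. If $I_v$ is not free, more than $D+8\nu$ of its seats are taken, so the defining plan is popular. Thus Lemma 3 applies to $I_v$. In particular,

$$p(I_v)\le\tau_\ell+O(\eta)\le(c+1)a_\ell-\gamma+O(\eta).$$

The drivers of $v$ prefer $I_v$ to $(c+1)A_\ell$. So for small $\eta$, (1) shows that their class $(c+1)A_\ell$ is not popular. By Lemma 4(c), a driver of $v$ without a seat of $I_v$ either is in an unpopular class or holds a substitute. There are at most $5\nu$ such drivers. So at most $(D+11\nu)-(D-5\nu)=16\nu$ bankers hold the defining plan of $I_v$.

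Now consider wire $i$ of a gate. Outside its defining plan, the number of its seats that are taken is at most

$$16\nu+4\sum_{1\le i'<i}100^{i'}\nu<100^i\nu/2 .$$

So it is free or its defining plan is popular, and Lemma 3 applies. Each operation is Lipschitz and each gate has at most $r$ wires, so the accumulated error is $O(\eta)$. ∎

**Lemma 6** (Amplification). *If the intended price of $\iota_v$ is 0 or 1, then $b_v$ is equal to it.*

*Proof.* Suppose first that the intended price is 0, so that $p(I_v)\ge\tau_\ell-O(\eta)$.

If $y_v$ is not popular, then at most $\nu+4c\nu+2\cdot100^r\nu$ seats of $O_v$ are taken. These are held by unpopular classes, by holders of substitutes, and through the one wire that reads $O_v$. Then $O_v$ is free, and $b_v=0$.

If $y_v$ is popular, we apply (1) to $y_v$ and $kA_{\ell+1}$:

$$c\,p(O_v)\le k(a_\ell+\gamma)-\tau_\ell+O(\eta)\le c\,a_\ell+(k+2)\gamma+O(\eta).$$

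Since $k+2\le5c$, we get $p(O_v)\le a_\ell+5\gamma+O(\eta)<\theta_\ell$. Again $b_v=0$.

Suppose now that the intended price is 1, so that $p(I_v)=O(\eta)$. Since $g_v$ is not held, either $R_v$ is free or some substitute is popular. A substitute is obtained from $y_v$ by replacing $h\ge1$ of its seats with $h$ seats of $R_v$, and drivers prefer $y_v$ to it. So in both cases

$$p(R_v)\le\max\{p(I_v),p(O_v)\}+\eta\le p(O_v)+O(\eta).$$

By Lemma 4(a) and (1),

$$k\,a_\ell-O(\eta)\le p(g_v)\le2c\,p(O_v)+O(\eta).$$

As $k=2c+1$ and $a_\ell\ge1/k$, this gives

$$p(O_v)\ge a_\ell+\frac1{2ck}-O(\eta)\ge a_\ell+20\gamma-O(\eta)>\theta_\ell+8\gamma .$$

Hence $b_v=1$. ∎

### Putting the gadgets together

The prices, the band and the level can all be found from the solution in polynomial time. Give node $v$ the value $b_v$ if $b_v\in\{0,1\}$, and the value $\bot$ otherwise.

At a NOR gate, $\iota_v=1$ if both inputs are 0, and $\iota_v=0$ if some input is 1. At a PURIFY gate, $\iota_v=\iota_w=b_u$ if $b_u\in\{0,1\}$. Moreover, $\iota_v=1$ if $b_u\ge1/2$, and $\iota_w=0$ if $b_u\le1/2$. By Lemma 6, every gate is satisfied. This proves Theorem 2. ∎

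### Exact capacities

The slack in Definition 3 is there to make the problem total. It can be removed from the hard instances.

**Corollary 1.** *Finding an EF1 allocation that is efficient for the given capacities is PPAD-hard for $k=3$, on a family of economies in which such an allocation always exists.*

*Proof.* Take a hard instance of $\mathrm{Fair}(3,1,\varepsilon)$, and let $\alpha=\lceil\sqrt{3M/2}\rceil$, which is at most $\varepsilon q_j$ for every $j$. To each course add $\alpha$ seats, and $2\alpha$ *fillers* who want only that course. Deleting the fillers and their seats from an exact solution leaves a solution of the original instance.

For existence, start from the allocation in the membership proof, and give the remaining seats to as many fillers as possible. Every course of positive price becomes full. Fillers cause no violation of EF1, in either direction. The spending argument shows that no original student changes her schedule in a Pareto improvement. A filler without a seat cannot gain either, since her course is full. ∎

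## 4 Additive Preferences

A student is *additive* if she has positive values for at most $k$ courses, accepts all subsets of these courses, and ranks them by total value. We require the totals to be distinct.

**Theorem 3.** *For every $c\ge1$ there is a $k$ such that $\mathrm{Fair}(k,c,10^{-8})$ is PPAD-complete for additive students whose values are integers bounded by a constant. It remains hard if efficiency is weakened to the following: the allocation is feasible for $q'$, and no group of at most four students can all gain by redistributing their own seats and empty seats.*

The proof of Corollary 1 applies here too, since fillers are additive. By the membership argument, the theorem also shows that A-CEEI is PPAD-complete for additive preferences and constant $\beta$.

### Comparison to Theorem 2

Theorem 2 allows much shorter schedules and more envy. Theorem 3 has simpler preferences and a much weaker efficiency requirement. If students could hold several seats in one course, its instances would be solvable in polynomial time by [1]. So the rule of one seat per course is enough to make the problem hard.

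### 4.1 Proof

Membership was shown in Section 3. For hardness we again reduce from Pure-Circuit, with fresh notation. The construction borrows two ideas. A chain of students with slowly changing values turns the absence of envy into equal budgets, as in [15]. A buyer who always takes a fixed amount of her input acts as an inverter, as in [8].

Put

$$F=9900,\quad H=10^4,\quad E=3Hc+1,\quad r=400E,\quad m=(H+10)r,\quad K=160m^2 .$$

There are $K$ courses called *coins*, each worth $1/4$ to every student. A student's *cash* is the value of her coins.

**Cells.** A *cell* $v$ has its own set $O_v$ of $r$ output courses. It also has a set $I_v$ of $r$ inputs, which are outputs of other cells, and a threshold $t_v\in\{25,75\}$. Each node of the circuit is a cell, and the gates are wired as follows.

- The output of a NOR gate reads half of the outputs of each of its two input nodes. Its threshold is 25.
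- A PURIFY gate with input $u$ has two auxiliary cells. Both read $O_u$, with thresholds 25 and 75. Each output node of the gate reads one auxiliary cell, with threshold 25.

Thus each output course $j$ is read by $d_j\le2$ cells.

Let $n$ be a multiple of $K$, and let $W=1000n$. Every cell has the following students.

| Students | Number | Value of each input | Value of each output |
|---|---|---|---|
| rung $\theta$, for each integer $F-1\le\theta\le H+1$ | $n$ | $\theta$ | $F-1$ |
| drivers | $HW$ | $3H$ | $H$ |
| absorbers | $5HW$ | 0 | $F$ |
| testers | $n$ | 0 | $F+1$ |

Put $w_v=110-t_v$. Course $j\in O_v$ has capacity $(d_jH+w_v)W$, so $|q'_j-q_j|\le n$.

Let $N_0$ be the number of students so far. We add $N_1=10^8N_0$ *bankers*, who value only coins. Each coin has capacity $4mN_1/K$. We put $k=K+2r$, and take $n$ polynomially large so that all capacities satisfy Definition 3.

To break ties, each student adds $2^{-i}/8$ to the $i$-th course she values. After scaling, all values are bounded integers. Below, "value" means the unperturbed value. A gain of $1/4$ in value is a strict gain in the true preferences. Also, EF$c$ implies that no student values another's schedule more than $E$ above her own.

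Fix a solution. Let the *price* $p_j$ of an output course be the smallest value that any of its holders assigns to it. Call a cell *high* if all its outputs have price $H$, and *low* if they all have price at most $F+1$.

**Lemma 7** (Cell gadget). *All prices lie in $[F,H]$. Let $F+a$ be the average price of the inputs of cell $v$. If $a\le t_v-5$, then $v$ is high. If $a\ge t_v+5$, then $v$ is low.*

The proof is in Appendix B.

Read high as 1, low as 0, and anything else as $\bot$. At a NOR gate, two low inputs give $a\le1$, and one high input gives $a\ge50$. So the gate is satisfied.

At a PURIFY gate, a low or high input is negated twice on its way to each output. For an arbitrary input, the two auxiliary cells see the same $a$, and $a\ge30$ or $a\le70$. So one of them is low or high, and so is the output node that reads it. This proves Theorem 3. ∎

## 5 Discussion

The intractability of A-CEEI belongs to its guarantees. Unless PPAD is solvable in polynomial time, every polynomial-time mechanism must sometimes give up fairness, efficiency or near-feasibility, whether or not it uses prices. The argument makes no assumption about incentives.

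For EF1, the only schedule size left open is $k=2$, since $k=1$ is solved by serial dictatorship. More generally, we do not know what happens when $k/2\le c<k$. The amplifier has no margin there, and it would be interesting to know whether this reflects an algorithm.

Our constants are far from practical. The tolerance $\varepsilon$ is tiny, and the schedule size in Theorem 3 is enormous. Additive preferences over a handful of courses, or capacities that may be exceeded substantially, could still admit fast algorithms.

## Appendix A. Prices from efficiency

We prove Lemma 1. Put $Q=2k^2\Pi^2/\eta$ and $n=5k(k+1)Qs$.

View plans as integer vectors. Let $Z$ be the set of vectors $y'-y$ such that some popular class has plan $y$ and prefers $y'$. Then $|Z|\le\Pi^2$, and each vector in $Z$ has $\ell_1$-norm at most $2k$.

**Claim.** *No nonempty multiset of at most $(k+1)Q$ vectors from $Z$ has a sum that is nonpositive on every subject that is not free.*

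*Proof.* Suppose there is such a multiset. For each vector, choose a student from a popular class that gives rise to it. Then choose empty seats of free subjects to cover the positive coordinates of the sum.

We can make these choices one at a time, so that the students are distinct and all the seats involved lie in different sections. Indeed, at most $2k(k+1)Q$ sections are involved, and each has at most $2s$ seats. So at each step fewer than $n$ students or seats are excluded.

Pool the seats. The pool has enough seats of each subject to give every chosen student her preferred plan. Since the sections are distinct, each student receives a permissible schedule. This is a Pareto improvement. ∎

Let $\mathcal N$ be the set of subjects other than $B$ that are not free. Let $\mathcal P$ be the set of price vectors with $p(B)=1$, with price 0 on free subjects, and with prices in $[0,k]$ on $\mathcal N$.

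Suppose that no $p\in\mathcal P$ satisfies (1). By the minimax theorem, some convex combination $w=\sum_{z\in Z}\lambda_zz$ satisfies

$$\varphi(w):=\max_{p\in\mathcal P}p\cdot w=w_B+k\sum_{X\in\mathcal N}w_X^+<-\eta .$$

Take $\lfloor Q\lambda_z\rfloor$ copies of each $z$, and let $V$ be their sum. The function $\varphi$ is positively homogeneous and $k$-Lipschitz in the $\ell_1$-norm. Therefore

$$\varphi(V)<-\eta Q+2k^2|Z|\le0 .$$

Each $X\in\mathcal N$ has more than $\nu$ occupied seats, so it occurs in the plan $y_X$ of some popular class. Everyone ranks $kB$ first and nobody holds it, so $kB-y_X\in Z$. Add $V_X^+$ copies of this vector for every $X\in\mathcal N$. This adds at most $kQ$ vectors.

The new sum is nonpositive on $\mathcal N$, and its $B$-coordinate is at most $\varphi(V)<0$. This contradicts the claim. So the required prices exist, and linear programming finds them. ∎

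## Appendix B. The cell gadget

We prove Lemma 7.

**Step 1: cash.** Every coin course is full, since otherwise a banker lacking it could take a seat. So the total cash is within a factor $1\pm10^{-8}$ of $mN_1$.

Let $\mu$ be the cash of the poorest banker. Since her envy is at most $E$, the total cash lies between $N_1\mu$ and $(N_1+N_0)(\mu+E)$. As $10^{-8}m<E/20$, we get $m-2E\le\mu\le m+E$. Hence:

> Every student has cash at most $m+2E$, and values her schedule at $m-3E$ or more.

In particular, absorbers and testers have cash at least $H+1$.

**Step 2: deals.** A *deal* involves at most three non-bankers. They redistribute their non-coin seats, possibly together with an empty seat. One of them pays an integer $P$ out of her cash, where $1\le P\le H+1$. The others receive nonnegative integers summing to $P-1$. Nobody's value decreases.

No deal exists. To see this, note that the members hold at most $16m$ coins, and each coin has at most $N_1/(20m)$ holders. So some banker holds none of these coins. The payer gives her $4P-1$ coins. From her own coins, she gives each other member four times his due, plus one. This costs her at most $4P-2$ coins. Now at most four students have each gained at least $1/4$, which is forbidden.

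**Step 3: prices.** A cell has so many absorbers that, for any two of its outputs, some absorber lacks both.

An output course $j$ has no empty seat, or an absorber could take it and pay 1. No holder values it at $\theta\le F-1$, or an absorber could buy it for $\theta+1$. Only $d_j(HW+n)$ students value it above $H$, which is less than $q'_j$. Hence $F\le p_j\le H$. A sale by the holder who defines the price also shows:

> **(P)** A student with cash at least $H+1$ holds every output course $j$ that she values above $p_j$.

**Step 4: the rungs.** Fix a cell $v$, and one student on each of its rungs. They hold no outputs of $v$, since $F-1<p_j$. So each has cash at least $m-3E-(H+1)r\ge8r$. By (P) and the definition of prices, rung $\theta$ holds every input with $p_j<\theta$, and no input with $p_j>\theta$.

Let $y_\theta$ be the number of inputs held by rung $\theta$, and let $U_\theta$ be her value. The envy bounds between neighboring rungs give

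$$y_\theta-E\le U_{\theta+1}-U_\theta\le y_{\theta+1}+E .$$

Sum these over the 102 steps, using

$$\sum_{\theta\le H}y_\theta\ge\sum_{j\in I_v}(H-p_j),\qquad\sum_{\theta\ge F}y_\theta\le\sum_{j\in I_v}(H+2-p_j).$$

The bottom rung holds only coins, so $m-3E\le U_{F-1}\le m+2E$. The top rung holds all $r$ inputs, so her cash is $C=U_{H+1}-(H+1)r$. Since $m-\sum_{j\in I_v}p_j=(110-a)r$, we obtain

$$|C-(110-a)r|\le r+105E\le1.27\,r .$$

**Step 5: drivers hold all their inputs.** Consider a driver of $v$ with $y$ outputs and cash $C'$. Suppose he lacks an input $j$. His envy of the top rung is at most $E$, so $Hy+C'\ge3H+C-E\ge3H$. By (P), $C'<H+1$. Hence $y\ge2$.

Some absorber of $v$ lacks two of his outputs. She takes them and pays $p_j+1\le2F$. The holder who defines $p_j$ receives $p_j$ and hands $j$ to the driver, who gains $3H-2H$. This is a deal, a contradiction.

So the driver and the top rung both hold all inputs. Their envy bounds give

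$$Hy+C'\ge(110-a-1.3)r,\qquad(F-1)y\le(110-a+1.3)r. \tag{2}$$

Write $w=w_v\in\{35,85\}$. The drivers of the cells that read $j\in O_v$ hold exactly $d_jHW$ of its seats. The other students who value $j$, apart from the drivers and absorbers of $v$, hold at most $207n$ seats. So the drivers and absorbers of $v$ together hold between $(w-1)W$ and $(w+1)W$ seats of $j$.

**Step 6: the case $a\le t_v-5$.** By (2), a driver with cash below $H+1$ has $Hy\ge(w+3)r$. The drivers hold at most $(w+1)Wr$ output seats in total, so at most $HW(w+1)/(w+3)$ of them have such low cash. Hence at least $2HW/88>(w+1)W$ drivers have cash at least $H+1$.

For each $j\in O_v$, one of these drivers lacks $j$. By (P), $p_j=H$. So $v$ is high.

**Step 7: the case $a\ge t_v+5$.** By (2), the number of output seats held by the drivers is at most

$$HW(w-3.7)r/(F-1)\le(w-2)Wr .$$

So some $j^*\in O_v$ is held by at most $(w-2)W$ drivers of $v$, and therefore by some absorber.

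Let $j\in O_v$. If an absorber or a tester holds $j$, then $p_j\le F+1$. Otherwise at least $(w-1)W$ drivers of $v$ hold $j$, and one of them lacks $j^*$. Let him hand $j$ to a tester and take $j^*$ from the absorber. The tester pays $F+1$, and the absorber receives $F$. This is a deal, a contradiction. So $v$ is low. ∎
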